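\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A Short Proof of Steiner's Reduction from Odd Minors to Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steiner proved that if $f(t)$ colors suffice for all $K_t$-minor free graphs, then $2f(t)$ colors suffice for all graphs with no odd $K_t$-minor. We derive this theorem from one extremal choice of a $2$-colored forest. The same $2$-coloring defines an auxiliary graph, certifies that its clique minors lift to odd minors, and supplies the factor $2$.
\end{abstract}

\section{Introduction}
All graphs in this note are finite and simple. A \emph{$K_t$-expansion} is formed from $t$ vertex-disjoint trees, its \emph{branch trees}, by adding one \emph{connecting edge} between every two of them. A graph has a \emph{$K_t$-minor} if one of its subgraphs is a $K_t$-expansion. The problem of coloring graphs without such a minor goes back to the following conjecture.

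\begin{conjecture}[Hadwiger 1943,~\cite{hadwiger}]\label{con:hadwiger}
Every graph of chromatic number at least $t$ has a $K_t$-minor.
\end{conjecture}

Conjecture~\ref{con:hadwiger} holds for $t\le 6$~\cite{rst}, but was disproved in general by OpenAI~\cite{openai} in 2026. In the positive direction, Norin and Steiner~\cite{linear} showed that $K_t$-minor free graphs are $O(t)$-colorable, and Norin then obtained the bound $3t-5$ for $t\ge 2$ (see~\cite{wood}).

Given a map $c$ from the vertices of a graph to $\{1,2\}$, call an edge $uv$ \emph{monochromatic} if $c(u)=c(v)$, and \emph{bichromatic} otherwise. A $K_t$-expansion is \emph{odd} if some such map makes all edges of its branch trees bichromatic and all its connecting edges monochromatic. A graph has an \emph{odd $K_t$-minor} if one of its subgraphs is an odd $K_t$-expansion.

\begin{conjecture}[Gerards and Seymour, see~\cite{jensen}]\label{con:odd}
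Every graph of chromatic number at least $t$ has an odd $K_t$-minor.
\end{conjecture}

K\"uhn, Sauermann, Steiner and Wigderson~\cite{kssw} refuted Conjecture~\ref{con:odd} by finding graphs with no odd $K_t$-minor that need $(\frac32-o(1))t$ colors, while Wood~\cite{wood} proved that $3t-4$ colors suffice for $t\ge 2$. The subject of this note is the following comparison of the two problems, which holds for every $t$.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:main}
Let $t\in\mathbb{N}$, and suppose that all graphs with no $K_t$-minor are $f(t)$-colorable, where $f(t)$ is an integer. Then all graphs with no odd $K_t$-minor are $2f(t)$-colorable.
\end{theorem}

Steiner's proof greedily builds an ordered partition into connected bipartite parts, such that whenever two parts are adjacent, some vertex of the later one has neighbors on both sides of the earlier one. Given a clique minor of the quotient, he constructs branch trees, $2$-colors them, and uses the uniqueness of bipartitions to find monochromatic connecting edges. The shortest earlier proof known to us is due to Jim\'enez, McDonald, Naserasr, Nurse and Quiroz~\cite{signed}, who prove a more general result on signed graphs. They repeatedly switch and contract maximal connected balanced sets, until any two adjacent vertices are joined by edges of both signs. The resulting signed graph is both a minor and a homomorphic image of the original one. Theorem~\ref{thm:main} follows on translating signed minors into odd expansions and balanced colorings into proper colorings.

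The proof in Section~\ref{sec:proof} is simpler for two reasons. First, the $2$-coloring is part of a single extremal choice and is fixed from then on. This removes the iterative construction used in both proofs, the recoloring of each minor in~\cite{steiner}, and the passage to signed graphs and back in~\cite{signed}. Second, our auxiliary graph records only the monochromatic edges, so the connecting edges of an odd expansion are present by definition. What remains is one exchange of colors, with no case distinction. No outside result is used.

We keep Steiner's plan of coloring a quotient and taking a product coloring, which has its roots in work of Reed and Seymour~\cite{reed}. The idea of joining parts by edges of both kinds is from~\cite{signed}. Extremal partitions whose bipartite pieces cannot be merged have also been used to find highly connected spanning bipartite subgraphs~\cite{ferber,gutin}.

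\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We begin with the extremal choice.

\begin{lemma}\label{lem:forest}
For every graph $G$ there are a forest $F\subseteq G$ with $V(F)=V(G)$ and a map $c:V(G)\to\{1,2\}$ such that:
\begin{itemize}
\item[(i)] every edge of $G$ with both ends in the same component of $F$ is bichromatic;
\item[(ii)] any two components of $F$ joined by an edge of $G$ are joined by a bichromatic edge of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Among all pairs $(F,c)$ satisfying (i), choose one in which $F$ has the most edges. Such pairs exist, since $F$ may be edgeless. Suppose that two components $X,Y$ violate (ii). Exchange the two colors on $X$. The edges of $G$ inside components stay bichromatic, and all edges between $X$ and $Y$ become bichromatic. Adding one of the latter to $F$ therefore gives a larger forest satisfying (i), a contradiction.
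\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have no odd $K_t$-minor, and fix $F$ and $c$ as in Lemma~\ref{lem:forest}. Let $H$ be the graph whose vertices are the components of $F$, two of them being adjacent if a monochromatic edge of $G$ joins them.

Suppose that $H$ contains a $K_t$-expansion. Replace each of its vertices by the corresponding component of $F$. Replace each of its edges $XY$ by an edge of $G$ between $X$ and $Y$: a monochromatic one if $XY$ is a connecting edge, and a bichromatic one, given by (ii), otherwise. Disjoint trees joined in the pattern of a tree form a tree, so the result is a $K_t$-expansion in $G$. Since the edges of $F$ are bichromatic by (i), the map $c$ shows that this expansion is odd, a contradiction.

Hence $H$ has no $K_t$-minor, and so it has a proper $f(t)$-coloring $h$. Give each vertex $v$ of $G$ the color $(c(v),h(X))$, where $X$ is the component of $F$ containing $v$. The ends of a bichromatic edge differ in the first coordinate. The ends of a monochromatic edge lie in distinct components by (i), and these components are adjacent in $H$, so the ends differ in the second coordinate. Thus $\chi(G)\le 2f(t)$.
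\end{proof}

\begin{thebibliography}{99}

\bibitem{ferber}
M.~Delcourt and A.~Ferber. On a conjecture of Thomassen. \emph{Electronic Journal of Combinatorics}, 22(3), 2015.

\bibitem{gutin}
G.~Gutin, Y.~Hao and Y.~Zhou. An $O(k\log(n/k))$ bound on spanning bipartite connectivity. arXiv:2609.23262, 2026.

\bibitem{hadwiger}
H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljahrsschrift der Naturforschenden Gesellschaft in Z\"urich}, 88:133--142, 1943.

\bibitem{jensen}
T.~R.~Jensen and B.~Toft. \emph{Graph Coloring Problems}, Section~6.5. Wiley, 1995.

\bibitem{signed}
A.~Jim\'enez, J.~McDonald, R.~Naserasr, K.~Nurse and D.~A.~Quiroz. Balanced chromatic number and Hadwiger-like conjectures. arXiv:2308.01242, 2023.

\bibitem{kssw}
M.~K\"uhn, L.~Sauermann, R.~Steiner and Y.~Wigderson. Disproof of the odd Hadwiger conjecture. arXiv:2512.20392, 2025.

\bibitem{linear}
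S.~Norin and R.~Steiner. A proof of the linear Hadwiger conjecture. arXiv:2610.05291, 2026.

\bibitem{openai}
OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{reed}
B.~Reed and P.~Seymour. Fractional colouring and Hadwiger's conjecture. \emph{Journal of Combinatorial Theory, Series B}, 74:147--152, 1998.

\bibitem{rst}
N.~Robertson, P.~Seymour and R.~Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica}, 13:279--361, 1993.

\bibitem{steiner}
R.~Steiner. Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant. \emph{Journal of Combinatorial Theory, Series B}, 155:45--51, 2022. arXiv:2109.02302.

\bibitem{wood}
D.~R.~Wood. Hadwiger's conjecture and chordal partitions. arXiv:2612.31855, 2026.

\end{thebibliography}

\end{document}
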